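\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\M{M^\bullet}
\def\N{N^\bullet}
\def\J{J^\bullet}
\def\Q{Q^\bullet}
\def\D{\omega^\bullet}
\def\DS{{\mathbf D}_S}
\def\DE{{\mathbf D}_E}
\def\bL{{\mathbf L}}
\def\cL{{\mathcal L}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\mdS{\operatorname{gr} S}
\def\Sq{\operatorname{Sq}_S}

\begin{document}
\title[A short proof of the duality for distinguished pairs]
{A short proof of the duality\\ for distinguished pairs}
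\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring. Yanagawa proved that
Grothendieck duality matches the distinguished pairs of a complex of graded
$S$-modules with those of its dual and preserves their multiplicities. From
this he deduced R\"omer's theorem on modules over an exterior algebra. We
replace his spectral sequence argument by one observation: after localization,
the relevant cohomology module of the dual is computed by the last term of the
dualizing complex alone. This gives the dimensions and the multiplicities at
the same time. It also proves the squarefree version of the theorem.
\end{abstract}

\maketitle

\section*{Introduction}
We begin by recalling where the theorem comes from and how it was proved.

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$.
Bayer, Charalambous and Popescu \cite{BCP} discovered that Alexander duality
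preserves the extremal Betti numbers of squarefree monomial ideals. Aramova
and Herzog \cite{AH} expressed these numbers through the \emph{distinguished
pairs} of a module over the exterior algebra $E$. R\"omer \cite{R} then proved
a duality for distinguished pairs of graded $E$-modules, using Cartan
(co)homology with respect to a generic basis.

Yanagawa \cite{Y2} moved the question back to $S$ by the
Bernstein--Gel'fand--Gel'fand (BGG) correspondence. Let $\M$ be a bounded
complex of finitely generated graded $S$-modules, and let $\DS(\M)$ be its
Grothendieck dual. A pair $(d,i)$ is called distinguished for $\M$ when
$\dim H^i(\M)=d\ge0$ and $\dim H^j(\M)<d+i-j$ for every $j<i$. His main
theorem is the following.

\begin{thmA}[Yanagawa, {\cite[Theorem~1.2]{Y2}}]
The rule $(d,i)\mapsto(d,-d-i)$ is a bijection from the distinguished pairs of
$\M$ to those of $\DS(\M)$. For each distinguished pair $(d,i)$ of $\M$, the
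modules $H^i(\M)$ and $H^{-d-i}(\DS(\M))$ have the same multiplicity.
\end{thmA}

The proof in \cite{Y2} is the only earlier one that we know in this
generality. It starts from estimates for the dimensions of the modules
$\Ext_S^p(H^q(\M),S)$, and carries them through the pages of a spectral
sequence in three steps. The multiplicities need a further computation over
an artinian Gorenstein ring.

We derive the whole theorem from one formula. Let $I(\p)$ denote the injective
hull of $S/\p$. If $(d,i)$ is distinguished for $\M$, then
\[
H^{-e-i}(\DS(\M))_\p\cong\Hom_S(H^i(\M),I(\p))
\qquad\text{whenever } e=\dim S/\p\ge d.
\]
For $e>d$ the right side is zero, and this gives the required inequalities.
For $e=d$ it has the same length as $H^i(\M)_\p$, and this gives the dimension
and the multiplicity. The formula holds because the localized dualizing
complex ends with $I(\p)$, and the definition of a distinguished pair prevents
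its other terms from contributing. No spectral sequence, no estimate for
$\Ext$ modules and no local duality theorem is used.

The tools are classical. Filtering a dualizing complex by dimension goes back
to Grothendieck's residual complexes \cite{H}. Its use on the double complex
$\Hom^\bullet(\M,\D)$, where $\D$ is the dualizing complex, is familiar from
Roberts \cite{Ro}, and this double complex is also the starting point of
\cite{Y2}. The principle that duality turns bounds on supports into vanishing
statements underlies the theory of perverse coherent sheaves \cite{AB,K}.
For monomial ideals, Musta\c{t}\u{a} \cite{M} obtained the theorem of
\cite{BCP} from a filtration of $\Ext$ modules. Our contribution is only the
shorter proof: if one localizes first, all the unwanted contributions vanish
term by term.

In \S1 we prove Theorem~A and, following \cite{Y2}, deduce R\"omer's duality.
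In \S2 we treat the squarefree versions. No result of \cite{Y2} is assumed.

\section{The $\ZZ$-graded case}
Give $S$ its standard grading, and write $\mdS$ for the category of finitely
generated graded $S$-modules. Complexes are cohomological, with
$\M[c]^j=M^{j+c}$. For $\M\in D^b(\mdS)$ put
\[
\DS(\M)=\RHom_S(\M,S(-n)[n]),\qquad d_j(\M)=\dim H^j(\M).
\]
Here $\dim$ is the Krull dimension, and $\dim0=-\infty$. Since $\M$ has a
finite free resolution, we have $\DS(\DS(\M))\cong\M$.

The multiplicity of a module $X\in\mdS$ of dimension $d\ge0$ is given by the
associativity formula (see \cite[\S4.7]{BH})
\begin{equation}\label{assoc}
\deg X=\sum_{\dim S/\p=d}\ell(X_\p)\,\deg S/\p ,
\end{equation}
where $\ell$ is the length over $S_\p$. Only minimal primes of $X$ contribute,
and these are graded. So both $\dim X$ and $\deg X$ are determined by the
underlying module. We may therefore forget the grading, and prime ideals below
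need not be graded.

We use two textbook facts about the injective hulls $I(\p)$ of the modules
$S/\p$; see \cite[Theorems~18.4, 18.6 and 18.8]{Mat}.
\begin{enumerate}
\item[(A)] The minimal injective resolution $\D$ of $S[n]$, in the category of
all $S$-modules, has terms
\[
\omega^{-c}=\bigoplus_{\dim S/\q=c}I(\q).
\]
The localization $I(\q)_\p$ is $I(\q)$ if $\q\subset\p$, and is $0$ otherwise.
\item[(B)] For an $S$-module $X$ we have
$\Hom_S(X,I(\p))=\Hom_{S_\p}(X_\p,I(\p))$. If $X_\p$ has finite length, then
this module has the same length. In particular it vanishes if $X_\p=0$.
\end{enumerate}

\begin{dfn}[{\cite[Definition~1.1]{Y2}}]\label{dist}
A pair $(d,i)\in\NN\times\ZZ$ is \emph{distinguished} for $\M$ when
\[
d_i(\M)=d\qquad\text{and}\qquad d_j(\M)<d+i-j\quad\text{for every }j<i.
\]
\end{dfn}

All the homological algebra is in the next statement.

\begin{prop}\label{key}
Let $\M\in D^b(\mdS)$, let $i\in\ZZ$, and let $\p$ be a prime ideal with
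$\dim S/\p=e$. Assume that
\begin{equation}\label{hyp}
H^j(\M)_\q=0\quad\text{whenever }\q\subsetneq\p
\text{ and } i+e-\dim S/\q\le j\le i.
\end{equation}
Then $H^{-e-i}(\DS(\M))_\p\cong\Hom_S(H^i(\M),I(\p))$.
\end{prop}

\begin{proof}
For a bounded complex $\J$ of injective modules, put
$T^k(\J)=H^k(\Hom_S^\bullet(\M,\J))$. As $\M$ is bounded with finitely
generated terms, $H^k(\DS(\M))_\p\cong T^k(\D_\p)$. For a single injective
module $I$, the exactness of $\Hom_S(-,I)$ gives
\begin{equation}\label{one}
T^k(I[c])\cong\Hom_S(H^{-k-c}(\M),I).
\end{equation}
By (A), the last nonzero term of $\D_\p$ is $I(\p)$, in position $-e$. So
there is a termwise split exact sequence
\[
0\longrightarrow I(\p)[e]\longrightarrow\D_\p\longrightarrow\Q
\longrightarrow0 ,
\]
in which $Q^{-c}$ is the sum of the $I(\q)$ with $\q\subsetneq\p$ and
$\dim S/\q=c$. It is zero unless $c>e$.

Let $k$ be $-e-i-1$ or $-e-i$. For $c>e$, the integer $j=-k-c$ satisfies
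$i+e-c\le j\le i$. Thus $T^k(Q^{-c}[c])=0$ by \eqref{one}, \eqref{hyp}
and (B). Since $\Q$ is a finite iterated extension of the complexes
$Q^{-c}[c]$, it follows that $T^k(\Q)=0$ for both values of $k$. The long
exact sequence now gives $T^{-e-i}(\D_\p)\cong T^{-e-i}(I(\p)[e])$, which is
$\Hom_S(H^i(\M),I(\p))$ by \eqref{one}.
\end{proof}

\begin{thm}[Theorem A]\label{main}
Let $\M\in D^b(\mdS)$ and $(d,i)\in\NN\times\ZZ$.
\begin{enumerate}
\item The pair $(d,i)$ is distinguished for $\M$ exactly when $(d,-d-i)$ is
distinguished for $\DS(\M)$.
\item In that case, $\deg H^i(\M)=\deg H^{-d-i}(\DS(\M))$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $(d,i)$ is distinguished for $\M$, and let $\p$ be any prime with
$e=\dim S/\p\ge d$. If $\q\subsetneq\p$ and $c=\dim S/\q$, then
\[
d_i(\M)=d<c,\qquad d_j(\M)<d+i-j\le c\quad\text{for }i+e-c\le j<i.
\]
So \eqref{hyp} holds. Moreover $H^i(\M)_\p$ has finite length, because
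$d\le e$. Proposition~\ref{key} and (B) give
\begin{equation}\label{length}
\ell\bigl(H^{-e-i}(\DS(\M))_\p\bigr)=\ell\bigl(H^i(\M)_\p\bigr)<\infty.
\end{equation}

Fix $e>d$. Then \eqref{length} is zero for every $\p$ with $\dim S/\p=e$, so
$d_{-e-i}(\DS(\M))<e$. With $k=-e-i$, this reads
\[
d_k(\DS(\M))<d+(-d-i)-k\qquad\text{for every }k<-d-i.
\]
Now take $e=d$. Then \eqref{length} is finite for every $\p$ with
$\dim S/\p=d$, and nonzero for at least one. Hence $d_{-d-i}(\DS(\M))=d$, and
$(d,-d-i)$ is distinguished for $\DS(\M)$. Part (2) follows from
\eqref{length} and \eqref{assoc}. The converse in (1) follows by applying what
we have proved to $\DS(\M)$.
\end{proof}

\begin{rem}
Equation \eqref{length} shows that the two modules in (2) have the same
$d$-dimensional components, with the same lengths. Over a noetherian local
ring, a normalized dualizing complex again has the form (A) and satisfies
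biduality \cite[Chapter~V]{H}. So our proofs of (1) and \eqref{length} apply
there unchanged. This recovers \cite[Remark~1.3]{Y2}.
\end{rem}

We turn to the exterior algebra $E=K\langle y_1,\ldots,y_n\rangle$, graded by
$\deg y_l=-1$. The passage from $S$ to $E$ is that of \cite{Y2}, and we include
it for completeness. Let $(\N,\delta)$ be a bounded complex of finitely
generated graded $E$-modules, and put $\DE(\N)=\Hom_E(\N,E)$. The BGG functor
(see \cite{EFS}) assigns to $\N$ the complex of free $S$-modules with terms and
differentials
\[
\bL(\N)^m=\bigoplus_{a-b=m}S\otimes_KN^a_b,\qquad
\partial^m=\sum_{l=1}^n x_l\otimes y_l+(-1)^m\,1\otimes\delta .
\]

\begin{prop}[cf.\ {\cite[Proposition~1.5]{Y2}}]\label{bgg}
For each $m$ there is an isomorphism of $S$-modules
$H^m(\bL(\DE(\N)))\cong H^{m-2n}(\DS(\bL(\N)))$.
\end{prop}

\begin{proof}
Composition with the projection $E\to E_{-n}\cong K$ identifies $\DE(\N)^a_b$
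with $\Hom_K(N^{-a}_{-b-n},K)$. The $y_l$ then act by their transposes
$y_l^t$, up to a sign depending only on $b$. The differential is $\delta^t$, up
to a sign depending only on $a$. Multiplying the graded pieces by suitable
signs removes these discrepancies. Thus
$\bL(\DE(\N))^m=\Hom_S(\bL(\N)^{n-m},S)$, with differential
$\sum x_l\otimes y_l^t+(-1)^m\,1\otimes\delta^t$. This differs from the
transpose of $\partial^{n-m-1}$ only by the factor $(-1)^{n-1}$ on $\delta^t$,
which disappears when $\DE(\N)^a$ is multiplied by $(-1)^{(n-1)a}$. Therefore
\[
H^m(\bL(\DE(\N)))\cong H^{m-n}(\Hom_S^\bullet(\bL(\N),S))
\cong H^{m-2n}(\DS(\bL(\N))).\qedhere
\]
\end{proof}

By definition, the distinguished pairs of $\N$ are those of $\bL(\N)$. Put
$e_i(\N)=\deg H^i(\bL(\N))$. For a module, \cite[Remark~1.7]{Y2} compares this
indexing with those of \cite{AH,R}.

\begin{cor}[{\cite[Theorem~3.8]{R}, \cite[Corollary~1.8]{Y2}}]\label{roemer}
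The pair $(d,i)$ is distinguished for $\N$ exactly when $(d,2n-d-i)$ is
distinguished for $\DE(\N)$, and then $e_i(\N)=e_{2n-d-i}(\DE(\N))$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $\bL(\N)$, and use Proposition~\ref{bgg} to shift
the cohomological index by $2n$.
\end{proof}

\section{The squarefree case}
Now give $S$ its $\ZZ^n$-grading. We identify a subset $F$ of
$[n]=\{1,\ldots,n\}$ with its characteristic vector, and put
$P_F=(x_l\mid l\notin F)$ and ${\mathbf 1}=(1,\ldots,1)$. A finitely generated
$\NN^n$-graded module $X$ is \emph{squarefree} \cite{Y0} when multiplication by
$x_l$ is bijective from $X_{\mathbf a}$ to the next component in the $l$th
direction whenever $a_l>0$. These modules form an abelian category $\Sq$.
The functor $\DS=\RHom_S(-,S(-{\mathbf 1})[n])$ is a duality on $D^b(\Sq)$ by
\cite[Proposition~3.2]{Y1}.

Every $X\in\Sq$ has a finite filtration whose factors are the simple objects
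$(S/P_G)(-G)$; see \cite[\S2]{Y1}. The factor indexed by $G$ occurs
$\dim_KX_G$ times. Localizing the filtration gives two facts.
\begin{enumerate}
\item[(C)] $X_\q\ne0$ if and only if $P_G\subset\q$ for some $G$ with
$X_G\ne0$.
\item[(D)] If $X_{P_F}$ has finite length, then this length is $\dim_KX_F$.
\end{enumerate}

\begin{dfn}\label{distsq}
Let $F\subset[n]$ and $i\in\ZZ$. The pair $(F,i)$ is \emph{distinguished} for
$\M\in D^b(\Sq)$ when $P_F$ is a minimal prime of $H^i(\M)$, and
\[
H^j(\M)_G=0\quad\text{whenever }j<i,\ G\supset F\text{ and }|G|\ge|F|+i-j.
\]
\end{dfn}

\begin{rem}
In the arXiv version of \cite{Y2}, Definition~2.3 has $<$ in place of the last
$\ge$. This is a misprint: the proof there uses the condition above, and the
next theorem would be false with $<$. Indeed, for $n\ge1$ the pair
$(\emptyset,0)$ would be distinguished for $K\oplus S(-{\mathbf 1})[n]$, but
not for its dual $K\oplus S$.
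\end{rem}

\begin{thm}[{\cite[Theorem~2.4]{Y2}}]\label{main2}
The pair $(F,i)$ is distinguished for $\M\in D^b(\Sq)$ exactly when
$(F,-|F|-i)$ is distinguished for $\DS(\M)$, and then
\[
\dim_KH^i(\M)_F=\dim_KH^{-|F|-i}(\DS(\M))_F.
\]
\end{thm}

\begin{proof}
By biduality we may assume that $(F,i)$ is distinguished for $\M$. Let
$G\supset F$. We first check \eqref{hyp} for $\p=P_G$ and $e=|G|$. For $j=i$ it
holds because $P_F$ is a minimal prime of $H^i(\M)$. For $j<i$, a failure would
give, by (C), a set $G'\supset G$ with $H^j(\M)_{G'}\ne0$ and
$|G'|\ge|G|+i-j$, contrary to Definition~\ref{distsq}. So
Proposition~\ref{key}, (B) and (D) give
\[
\ell\bigl(H^{-|G|-i}(\DS(\M))_{P_G}\bigr)=\ell\bigl(H^i(\M)_{P_G}\bigr)=
\begin{cases}
\dim_KH^i(\M)_F>0&\text{if }G=F,\\
0&\text{if }G\supsetneq F.
\end{cases}
\]
The first case shows that $P_F$ is a minimal prime of $H^{-|F|-i}(\DS(\M))$.
With (D), it also gives the stated equality.

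Finally, let $k<-|F|-i$, and let $G'\supset F$ satisfy $|G'|\ge-i-k$. Choose
$G$ with $F\subsetneq G\subset G'$ and $|G|=-i-k$. The second case gives
$H^k(\DS(\M))_{P_G}=0$, so $H^k(\DS(\M))_{G'}=0$ by (C). This is the remaining
condition for $(F,-|F|-i)$ to be distinguished.
\end{proof}

A finitely generated $\ZZ^n$-graded $E$-module is called squarefree \cite{R}
when it is concentrated in the degrees $-F$ with $F\subset[n]$. Let $\N$ be a
bounded complex of such modules. Then so is $\DE(\N)$, and
$\cL(\N)=\bL(\N)(-{\mathbf 1})$ is a complex of squarefree $S$-modules. The
distinguished pairs $(F,i)$ of $\N$ are defined to be those of $\cL(\N)$.

\begin{cor}[{\cite[Proposition~2.6]{Y2}}]
The pair $(F,i)$ is distinguished for $\N$ exactly when $(F,2n-|F|-i)$ is
distinguished for $\DE(\N)$, and then
\[
\dim_KH^i(\cL(\N))_F=\dim_KH^{2n-|F|-i}(\cL(\DE(\N)))_F.
\]
\end{cor}

\begin{proof}
By (C) and (D), the distinguished pairs of a squarefree complex and the numbers
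attached to them depend only on its cohomology as ungraded $S$-modules. So the
claim follows from Theorem~\ref{main2} and Proposition~\ref{bgg}.
\end{proof}

\end{document}
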